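\documentclass[11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\HA}{\mathrm{HA}}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\LLPO}{\Sigma^0_3\mbox{-}\mathrm{LLPO}}
\newcommand{\RT}{\mathrm{RT}^2_k(\Sigma^0_0)}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Ap}[1]{\langle #1 \rangle}
\newcommand{\res}{{\upharpoonright}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{ramseypairs}{Ramsey's Theorem for pairs, $\RT$}
\newtheorem*{ramseytrees}{Ramsey's Theorem for $k$-ary trees}
\newtheorem*{omniscience}{$\LLPO$}
\newtheorem*{emone}{$\EM_1$}

\title{A Short Proof that Ramsey's Theorem for Pairs and $k$ Colors is Equivalent to $\LLPO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

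\begin{document}
\maketitle

\begin{abstract}
Berardi and Steila proved that, for each $k \geq 2$, three statements are equivalent over Heyting Arithmetic: Ramsey's Theorem for recursive $k$-colorings of pairs, the omniscience principle $\LLPO$, and the existence, in each infinite recursively enumerable $k$-ary tree, of a branch on which some color occurs infinitely often. We give a short, self-contained proof of the whole equivalence. For the hard implication we annotate each edge of a path with a set containing all colors used from that edge onwards, and we take the leftmost annotated branch.
\end{abstract}

\section{Introduction}

Bishop's \emph{principles of omniscience} \cite{Bishop} are classically true statements which decide questions that no algorithm can decide. One of them is the Lesser Limited Principle of Omniscience (LLPO): if $P(x) \vee Q(x')$ holds for all $x$ and $x'$, then one of $P$ and $Q$ holds everywhere. Restricting such principles to the levels of the arithmetical hierarchy gives a scale for measuring how much classical logic a theorem adds to Heyting Arithmetic ($\HA$) \cite{ABHK}. LLPO for $\Sigma^0_2$ predicates is called $\LLPO$.

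\emph{Ramsey's Theorem for pairs} \cite{Ramsey} says that whenever the pairs of natural numbers are colored with $k$ colors, all pairs from some infinite set receive the same color. For $k \geq 2$ this set may have to be non-recursive even when the coloring is recursive \cite{Specker}. Berardi and Steila determined exactly how much omniscience is involved: for recursive colorings the theorem is equivalent to $\LLPO$ over $\HA$. They proved this for $k=2$ in \cite{BS14} and for all $k \geq 2$ in \cite{BS17}. Related results in classical settings include the Weihrauch bounds of Brattka and Rakotoniaina \cite{BR} and the basis theorems of Ikari and Yokoyama \cite{IY}. For arbitrary $k$ we know of no earlier proof of the equivalence over $\HA$ other than that of \cite{BS17}.

The hard implication goes from $\LLPO$ to Ramsey's Theorem. The argument of Erd\H{o}s and Rado \cite{ER} reduces it to finding, in a recursively enumerable $k$-ary tree, a branch and a color that occurs infinitely often on it. One would like to choose a branch and then apply the Pigeonhole Principle to its colors. But the natural branches are $\Delta^0_3$, while $\LLPO$ gives the Pigeonhole Principle for $\Sigma^0_2$ predicates. In \cite{BS17} this gap is bridged by exploring the tree with rotating priorities among the colors. The exploration, called a $D$-visit, is defined by nested recursion and analyzed through ten intermediate results.

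We replace this construction by one definition and two lemmas of a few lines each. We let each edge of a path carry a promise that only certain colors will be used from there on, and we take the leftmost annotated path of each length. These paths converge to a branch. A promise on that branch allows only colors which the branch really uses, since otherwise the promise could be tightened. Hence any color which ends infinitely many of the finite paths occurs infinitely often on the branch, and such a color is found by the Pigeonhole Principle for $\Sigma^0_2$ predicates.

Several ingredients come from earlier work. The reduction to trees, the derivation of the Pigeonhole Principle from $\LLPO$, and the plan of choosing the color from a $\Delta^0_2$ approximation of the branch are those of \cite{BS17}. Preferring a promise that something never happens, whenever it can be kept, is the idea behind the Low Basis Theorem of Jockusch and Soare \cite{JS}. The converse implication is due to \cite{BS14}; we prove it by the familiar limit coloring (cf.\ \cite{Jockusch, BR}) and claim no novelty for it. Our contribution is the argument of Section~\ref{sec:tree}. No result from these papers is assumed.

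Section~\ref{sec:def} fixes the formal statements and derives the two consequences of $\LLPO$ that we need. Section~\ref{sec:tree} proves the statement on trees, Section~\ref{sec:ramsey} deduces Ramsey's Theorem, and Section~\ref{sec:converse} returns to $\LLPO$.

\section{Ramsey's Theorem and Omniscience in Heyting Arithmetic}\label{sec:def}

We use the first order setting of \cite{BS17}. The language of $\HA$ has symbols for the given recursive colorings and for all functions primitive recursive in them. Quantifier-free formulas are decidable, and induction is available for all formulas. Sets are arithmetical predicates, and other functions are given by their graphs. Every formula may contain a parameter $a$, which we usually omit. We write $\exists^\infty n$ for $\forall m\, \exists n \geq m$, and we call $X$ \emph{infinite} if $\exists^\infty n\, (n \in X)$.

We call a formula $\Sigma^0_n$ or $\Pi^0_n$ if $\HA$ proves it equivalent to a prenex formula of that shape. The following standard facts of $\HA$ are used freely. An inhabited decidable set has a least element. Finitely many witnesses can be collected in a list. The negation of a $\Sigma^0_1$ formula is $\Pi^0_1$. The $\Sigma^0_2$ formulas include the $\Sigma^0_1$ and $\Pi^0_1$ formulas and are closed under $\wedge$, $\exists$ and bounded $\forall$.

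We identify $k$ with $\{0,\dots,k-1\}$. For a coloring $c:[\NN]^2 \to k$ and $x<y$ we write $c(x,y)$ for the color of $\{x,y\}$. A set $H$ is \emph{homogeneous in color $i$} if $c(x,y)=i$ for all $x<y$ in $H$.

Finite lists are coded by numbers. A list $u$ has length $|u|$ and entries $u(0), u(1), \dots$; its prefix of length $m$ is $u \res m$, and $*$ is concatenation. A \emph{$k$-ary tree} is a set $T$ of lists of colors $j<k$ which is closed under prefixes. There are finitely many lists of each length, so $T$ is infinite exactly when it contains a list of every length. A \emph{branch} of $T$ is a function $r:\NN \to k$ with $r \res n \in T$ for all $n$.

\begin{ramseypairs}
For each recursive family of colorings $c_a:[\NN]^2 \to k$ there are predicates $C_0,\dots,C_{k-1}$ such that
\[
\forall a \bigvee_{i<k} \bigl( C_i(\cdot,a) \mbox{ is infinite and homogeneous for $c_a$ in color } i \bigr).
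\]
\end{ramseypairs}

\begin{ramseytrees}
For each $\Sigma^0_1$ family $T_a$ there is a predicate defining $r_a$ such that, for all $a$, if $T_a$ is an infinite $k$-ary tree, then $r_a$ is a branch of $T_a$ and $\exists i<k\ \exists^\infty q\ (r_a(q)=i)$.
\end{ramseytrees}

Both are \emph{disjunctive schemata} in the sense of \cite{BS17}. To prove one, we exhibit the predicates and prove that they work. To draw a conclusion from one, we derive the conclusion whatever the predicates are. Finitely many families can be merged by coding a tag into $a$, so a proof may use more than one.

The logical principles are ordinary axiom schemata.

\begin{omniscience}
For $\Sigma^0_2$ formulas $P$ and $Q$,
\[
\forall x,x'\, \bigl(P(x) \vee Q(x')\bigr) \implies \forall x\, P(x) \vee \forall x\, Q(x).
\]
\end{omniscience}

\begin{emone}
For quantifier-free $\theta$, $\ \exists z\, \theta(z) \vee \forall z\, \neg \theta(z)$.
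\end{emone}

We can now state the theorem of Berardi and Steila.

\begin{theorem}\label{thm:main}
For every $k \geq 2$ the following are equivalent over $\HA$:
\begin{enumerate}
\item $\LLPO$;
\item Ramsey's Theorem for $k$-ary trees;
\item $\RT$.
\end{enumerate}
\end{theorem}

The implications $1 \Rightarrow 2 \Rightarrow 3 \Rightarrow 1$ are Theorems~\ref{thm:tree}, \ref{thm:ramsey} and~\ref{thm:converse}. The first uses $\LLPO$ only through the following known lemma \cite{ABHK,BS17}.

\begin{lemma}\label{lem:logic}
$\HA + \LLPO$ proves $\EM_1$ and, for each $\Sigma^0_2$ formula $R$, the Pigeonhole Principle
\[
\forall h\, \bigl( \exists^\infty n\ \exists e<h\ R(n,e) \implies \exists e<h\ \exists^\infty n\ R(n,e) \bigr).
\]
\end{lemma}

\begin{proof}
For $\EM_1$, apply $\LLPO$ to $P(x) := \neg\theta(x)$ and $Q(x') := \exists z\, \theta(z)$. The premise holds because $\theta(x)$ is decidable.

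The Pigeonhole Principle is proved by induction on $h$. For $h=0$ its premise is absurd. Assume the premise for $h+1$, and consider the $\Sigma^0_2$ formulas
\[
P(x) := \exists n \geq x\ \exists e<h\ R(n,e), \qquad Q(x') := \exists n \geq x'\ R(n,h).
\]
Given $x$ and $x'$, choose $n \geq \max(x,x')$ and $e \leq h$ with $R(n,e)$. Then $P(x)$ holds if $e<h$, and $Q(x')$ holds if $e=h$. By $\LLPO$, either $\forall x\, P(x)$ and the induction hypothesis applies, or $\forall x\, Q(x)$ and we take $e=h$.
\end{proof}

\section{Leftmost annotated lists}\label{sec:tree}

A natural way to guess a color for the leftmost branch of a tree is to look at the last color of the leftmost list of each length. This fails for the binary tree of all lists $1^n$ and $1^n * \Ap{0}$: each guess is $0$, but the only branch is constantly $1$. The method becomes correct once each entry of a list carries a promise about the colors from that entry onwards, and smaller promises are placed further left. In the example, the promise ``only color $1$ from here on'' can be made at the root, and it excludes all the misleading lists.

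\begin{theorem}\label{thm:tree}
$\LLPO$ implies Ramsey's Theorem for $k$-ary trees in $\HA$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:tree}}

We work in $\HA+\LLPO$. Let $T$ be an infinite $\Sigma^0_1$ $k$-ary tree.

\begin{definition}\label{def:W}
Let $W$ be the set of \emph{annotated lists} $\Ap{(S_0,j_0),\dots,(S_{n-1},j_{n-1})}$, with $S_p \subseteq k$ and $j_p<k$, such that
\[
\Ap{j_0,\dots,j_{n-1}} \in T \qquad \mbox{and} \qquad j_q \in S_p \ \mbox{ whenever } p \leq q<n.
\]
Order the finitely many pairs $(S,j)$ by the size of $S$, breaking ties by their codes, and order lists of equal length lexicographically. Let $w_n$ be the least element of $W$ of length $n$.
\end{definition}

The set $W$ is $\Sigma^0_1$ and closed under prefixes. It has elements of every length, since we may take every $S_p$ to be $k$. By $\EM_1$ it is decidable, so $w_n$ exists. The relation $w_n=w$ is $\Sigma^0_2$, because it says
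\[
w \in W \ \wedge\ |w|=n \ \wedge\ \forall v\, (|v|=n \wedge v<w \implies v \notin W).
\]
Hence Lemma~\ref{lem:logic} applies to any quantifier-free property of $n$, $w_n$ and $e$.

\begin{lemma}\label{lem:limit}
For every $m$ there is $N \geq m$ such that $w_n \res m = w_N \res m$ for all $n \geq N$.
\end{lemma}

\begin{proof}
If $m \leq n \leq n'$, then $w_{n'} \res n \in W$, so $w_n \leq w_{n'} \res n$ and therefore $w_n \res m \leq w_{n'} \res m$. Thus the sequence $(w_n \res m)_{n \geq m}$ is non-decreasing in a finite set. By the Pigeonhole Principle it takes some value infinitely often, and by monotonicity it is constant from any occurrence of that value onwards.
\end{proof}

So we may define a total function $b$ by the arithmetical formula
\[
b(p)=e \iff \exists N>p\ \forall n \geq N\ (w_n(p)=e).
\]
For each $m$ we have $b \res m = w_n \res m \in W$ for all large $n$. From now on write $b(p)=(S_p,r(p))$. Then $r$ is a branch of $T$. The key point is that $r$ uses every color its annotations allow.

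\begin{lemma}\label{lem:tight}
If $i \in S_p$, then $r(q)=i$ for some $q \geq p$.
\end{lemma}

\begin{proof}
Choose $n>p$ with $w_n \res (p+1) = b \res (p+1)$. We can decide whether $i$ is among $r(p),\dots,r(n-1)$. If it is not, replace $S_p$ by $S_p \setminus \{i\}$ in the list $b \res n$. The result is still an element of $W$ of length $n$. It agrees with $w_n$ before position $p$ and is smaller at position $p$, which contradicts the minimality of $w_n$.
\end{proof}

It remains to choose the color. By the Pigeonhole Principle there is $i<k$ which is the color of the last entry of $w_n$ for infinitely many $n$. Given $p$, take such an $n>p$ so large that $w_n(p)=b(p)$. Since $w_n \in W$, its last color $i$ belongs to $S_p$. By Lemma~\ref{lem:tight}, $r(q)=i$ for some $q \geq p$. Hence $i$ occurs infinitely often on $r$, and Theorem~\ref{thm:tree} is proved. \qed

\section{From branches to homogeneous sets}\label{sec:ramsey}

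This step is the argument of Erd\H{o}s and Rado, and it needs no classical logic.

\begin{theorem}\label{thm:ramsey}
Ramsey's Theorem for $k$-ary trees implies $\RT$ in $\HA$.
\end{theorem}

\begin{proof}
Given $c=c_a$, define a set $X_\sigma$ for each list $\sigma$ of colors. Let $X_{\Ap{}}=\NN$, and let
\[
y \in X_{\sigma * \Ap{j}} \iff y \in X_\sigma \ \wedge\ \exists x<y\, \bigl(x=\min X_\sigma \wedge c(x,y)=j\bigr).
\]
The part of $X_{\sigma*\Ap{j}}$ below any bound is computed from the part of $X_\sigma$ below that bound, so $y \in X_\sigma$ is primitive recursive in $c$. Hence $T=\{\sigma \mid \exists y\, (y \in X_\sigma)\}$ is a $\Sigma^0_1$ $k$-ary tree.

To see that $T$ is infinite, fix $n$ and count only elements below $(k+1)^n$. If $X_\sigma$ has at least $(k+1)^{t+1}$ elements, then removing its minimum leaves at least $k(k+1)^t$. These are divided among the $k$ sets $X_{\sigma*\Ap{j}}$, so one of those sets has at least $(k+1)^t$ elements. Starting from $X_{\Ap{}}$, after $n$ steps we reach an inhabited $X_\sigma$ with $|\sigma|=n$.

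Let $r$ be a branch of $T$ on which some color occurs infinitely often, and put
\[
x_p=\min X_{r \res p}, \qquad C_i=\{x_p \mid r(p)=i\} \quad (i<k).
\]
If $p<q$, then $x_q \in X_{r \res q} \subseteq X_{r \res (p+1)}$, so $x_p<x_q$ and $c(x_p,x_q)=r(p)$. Therefore $C_i$ is homogeneous in color $i$, and it is infinite when $i$ occurs infinitely often on $r$.
\end{proof}

\section{From homogeneous sets to omniscience}\label{sec:converse}

\begin{theorem}\label{thm:converse}
For $k \geq 2$, $\RT$ implies $\LLPO$ in $\HA$.
\end{theorem}

\begin{proof}
Our colorings take only the values $0$ and $1$, so an infinite homogeneous set has one of these two colors.

We first derive $\EM_1$. Given a quantifier-free $\theta$, color the pair $m<s$ with $1$ if $\exists z<m\ \theta(z)$, and with $0$ otherwise. An infinite homogeneous set in color $1$ gives $\exists z\, \theta(z)$, and one in color $0$ gives $\forall z\, \neg\theta(z)$.

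Now let $P_0$ and $P_1$ be $\Sigma^0_2$ formulas, and assume $\forall x,x'\,(P_0(x) \vee P_1(x'))$. Put $A_i(m) := \forall x \leq m\ P_i(x)$. By induction, disjunction distributes over bounded universal quantifiers, so $A_0(m) \vee A_1(m)$ holds for every $m$. Write the $\Sigma^0_2$ formula $A_i(m)$ as $\exists y\, \forall z\, \theta_i(m,y,z)$ with $\theta_i$ quantifier-free, and merge the two matrices by setting
\[
\theta(m,2y+i,z) \iff \theta_i(m,y,z) \qquad (i<2).
\]
Call $y$ a \emph{witness} for $m$ if $\forall z\, \theta(m,y,z)$. Every $m$ has a witness, and a witness of parity $i$ yields $A_i(m)$.

For $m<s$ let $g(m,s)$ be the least $y<s$ with $\forall z<s\ \theta(m,y,z)$, or $s$ if there is none. Let $H$ be infinite and homogeneous, say in color $i$, for the recursive coloring
\[
c(m,s)=g(m,s) \bmod 2.
\]
Fix $m \in H$. By $\EM_1$, $m$ has a least witness $y^*$, and for each $y<y^*$ there is $z_y$ with $\neg\theta(m,y,z_y)$. Choose $s \in H$ greater than $m$, $y^*$ and these finitely many $z_y$. Then $g(m,s)=y^*$, so $y^*$ has parity $i$ and $A_i(m)$ holds. As $H$ is infinite, we conclude $\forall x\, P_i(x)$.
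\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

\paragraph{Complexity of the solutions.}
The sets $C_i$ obtained from $\LLPO$ are $\Delta^0_3$, like those of \cite{BS17}. Indeed $x_p \geq p$, so whether $x \in C_i$ is decided by a primitive recursive test, relative to $c$, on $b \res (x+1)$. By Lemma~\ref{lem:limit}, this test succeeds if and only if it succeeds on $w_n \res (x+1)$ for all large $n$, and also if and only if it does so for infinitely many $n$. The first condition is $\Sigma^0_3$ and the second is $\Pi^0_3$. The sets cannot always be taken $\Sigma^0_2$ \cite{Jockusch}.

\paragraph{The subtree of Berardi and Steila.}
The $D$-visits of \cite{BS17} serve to build a subtree with a unique branch, on which every color that is infinitely frequent in the subtree occurs infinitely often. Our argument gives such a subtree as well. Let $T'$ consist of the prefixes of the lists of colors of the $w_n$; it is recursively enumerable in $T$. Given $p$, take $N$ from Lemma~\ref{lem:limit} with $m=p+1$. Every node of $T'$ of length at least $N$ extends $r \res (p+1)$ and has its last color in $S_p$. So $r$ is the only branch of $T'$, and Lemma~\ref{lem:tight} gives the claim about colors. As in \cite{BS17}, this part needs only Excluded Middle for $\Sigma^0_2$ formulas: in Lemma~\ref{lem:limit} we can decide which values $w_n \res m$ takes and choose the greatest.

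\paragraph{The number of colors.}
The formulas used in Sections~\ref{sec:tree} and~\ref{sec:ramsey} depend on $k$ only as a parameter. Theorem~\ref{thm:main} therefore also holds when statements 2 and 3 are quantified over all $k$ inside $\HA$, with $\exists i<k$ in place of the finite disjunction.

\end{document}
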